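\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\smin}{\sigma_{\min}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\ball}{Ball}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\title{The Pseudospectrum of Random Krylov Compressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

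\begin{abstract}
The Arnoldi method approximates eigenvalues of $A\in\C^{n\times n}$ by those of $Q^*AQ$, where $Q$ is an orthonormal basis for the $\ell$-dimensional Krylov space of a complex Gaussian vector. We determine how unstable these approximations can be. If $A$ has a polynomially bounded eigenvector condition number and inverse polynomial eigenvalue gaps, then with high probability $Q^*AQ$ has eigenvector condition number $n^{O(\log\ell)}$, and its $\eps$-pseudospectrum has area at most $n^{O(\log\ell)}\eps^2$. The logarithm in the exponent is necessary, even for normal matrices. Without the gap assumption, the worst case among normal matrices is $n^{\Theta(\ell)}$, and we find the worst-case pseudospectral area up to a constant factor in the exponent. The upper bounds hold at every step, and the matching lower bounds hold for $\ell$ up to a fixed power of $n$.
\end{abstract}

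\section{Introduction}

Two standard measures of the instability of the eigenvalues of a matrix $M$ are its pseudospectrum and its eigenvector condition number,
\[
\Lambda_\eps(M)=\{z\in\C:\smin(z-M)\le\eps\},\qquad
\kappa_V(M)=\inf\{\|X\|\|X^{-1}\|:X^{-1}MX\text{ is diagonal}\}.
\]
We study both for the matrix produced by $\ell$ steps of the Arnoldi method. Fix $A\in\C^{n\times n}$ with $\|A\|\le1$, let $b\in\C^n$ be a standard complex Gaussian vector, and let the columns of $Q\in\C^{n\times\ell}$ be an orthonormal basis for the Krylov space
\[
\spn\{b,Ab,\ldots,A^{\ell-1}b\}.
\]
The eigenvalues of the compression $Q^*AQ$ are the \emph{Ritz values}. We always take $\ell$ smaller than the number of distinct eigenvalues of $A$. For diagonalizable $A$, this only excludes the final step, at which the Krylov space is invariant and the compression is a restriction of $A$.

Since the method eventually reproduces $A$, the meaningful question is whether it can turn a stable eigenvalue problem into an unstable one. We consider the following assumptions, where $\gap(A)$ is the least distance between two distinct eigenvalues. Repeated eigenvalues are allowed.
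\begin{enumerate}[(a)]
\item $\kappa_V(A)\le\poly(n)$,
\item $\gap(A)\ge1/\poly(n)$,
\item $A$ is normal.
\end{enumerate}
Theorems \ref{thm:normal}, \ref{thm:gap} and \ref{thm:area} give non-asymptotic upper bounds, and Theorem \ref{thm:lower} gives matching examples. They combine as follows.

\begin{corollary}\label{cor:main}
With probability at least $1-1/n$, at every step $\ell\ge2$,
\begin{equation}\label{eq:main}
\kappa_V(Q^*AQ)\le
\begin{cases}
n^{O(\log\ell)}&\text{under (a) and (b)},\\
n^{O(\ell)}&\text{under (c)}.
\end{cases}
\end{equation}
Under (a) alone, with the same probability, at every step and for all $\eps$ below an inverse polynomial in $n$,
\begin{equation}\label{eq:mainarea}
\area\Lambda_\eps(Q^*AQ)=O(\eps^\beta),\qquad
\beta=\Theta\left(\min\left\{1,\frac{\log(1/\eps)}{\ell\log n}\right\}\right).
\end{equation}
For $\ell$ between an absolute constant and $n^{1/200}$, all three bounds are optimal up to the constant in the exponent: each is attained by a normal matrix at one of the first $\ell$ steps, with probability at least $1-1/n$. The matrix attaining the first bound has $n$ distinct eigenvalues and gap at least $n^{-2}$.
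\end{corollary}

Thus the worst-case conditioning of Ritz values on well-conditioned inputs is exactly quasi-polynomial, $n^{\Theta(\log n)}$. Under (a) and (b), the pseudospectral area is at most $n^{O(\log\ell)}\eps^2$, with the optimal power of $\eps$. Without (b), and for $\ell\ge\log n$, the worst-case area stays of constant order until $\eps$ reaches $\exp(-\Theta(\sqrt{\ell\log n}))$. We also show that the Ritz values are polynomially separated under (a) and (b), and that $\kappa_V(Q^*AQ)\le\poly(n)$ for every unitary $A$, both with high probability.

\subsection{Motivation}

Convergence proofs for Krylov methods usually show that the Krylov space contains a unit vector $x$ with $\|(A-\lambda)x\|\le\eta$, where $\lambda$ is a wanted eigenvalue. This places $\lambda$ in $\Lambda_\eta(Q^*AQ)$. With no further information, it only guarantees a Ritz value within distance $O(\eta^{1/\ell})$ of $\lambda$ \cite{JS}. Under (a) and (b), Corollary \ref{cor:main} and the Bauer--Fike theorem improve this to $n^{O(\log\ell)}\eta$, for interior and exterior eigenvalues alike.

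This difficulty led to Problem 3.5 of the collection \cite{Simons}, in a section written by Shah and Embree. It asks whether $\kappa_V(Q^*AQ)$ is polynomially bounded with high probability when the starting vector is random. Our results show that the answer is no even for normal matrices with well-separated eigenvalues, and they identify the bound that holds instead.

\subsection{Related work}

\paragraph{Random compressions.}
Our starting point is the work of Shah \cite{Shah} on Haar-distributed subspaces. It bounds the expected pseudospectral area by $\poly(n)\log^2(1/\eps)\eps^\beta$ with $\beta\in\{6/5,4/3,2\}$, and proposes the Haar model as a first step toward the subspaces used in Rayleigh--Ritz methods. Its proof relies on unitary invariance. A Krylov space has no such invariance and is determined by a single random vector.

The updated version of \cite{Simons} reports an obstruction to Problem 3.5 for unrestricted $A$, with real diagonalizable matrices, real Gaussian $b$ and $\ell=2$ \cite{TwoStep}. Our examples have a different cause, since the bounds \eqref{eq:main} are polynomial for bounded $\ell$. We believe that a polynomial bound for the cyclic shift has appeared in the collection \cite{Townsend}, and we claim no priority for that case of our bound for unitary matrices.

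\paragraph{Stability of Ritz values.}
If both the matrix and the starting vector are adversarial, the Ritz values can be prescribed at every step \cite{DM}. Shao \cite{Shao} obtains a stable approximation to a simple eigenpair by replacing the test space with an independent Gaussian subspace. We analyze the unmodified method, in exact arithmetic, and control all of its Ritz values.

\paragraph{Pseudospectral shattering.}
A Gaussian perturbation gives any matrix a polynomial eigenvector condition number and inverse polynomial gaps \cite{BKMS,BGKS}. In that sense (a) and (b) describe typical inputs. We take from \cite{BGKS} the device of bounding a resolvent on a grid that separates the eigenvalues. Colbrook \cite[Section 2]{Colbrook} uses Koebe's quarter theorem to show that a fast-moving eigenvalue of a rank-one pencil forces a nearby zero of the discriminant. The first step of Proposition \ref{prop:rigid} is the same mechanism, applied to the starting vector.

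\paragraph{Potential theory and localization.}
Interpolation at Fekete points is classical \cite{ST}. Lemma \ref{lem:potential} is a quantitative form of the familiar argument that locates Fekete points by varying the weight, as in \cite{BBW}. Our examples imitate polynomial spaces with Gaussian weights, and their analysis uses exponential rescaling in the manner of Combes and Thomas \cite{CT}.

\subsection{Technical overview}

Section \ref{sec:reduction} identifies the Krylov space with a space of polynomials. It compares $\smin(z-Q^*AQ)$ with a normalized value $\alpha(z)$ of the characteristic polynomial $\chi$ of the compression.

Section \ref{sec:rigid} contains the main probabilistic input. We treat $b$ and $\overline b$ as independent complex variables and show that, with high probability, no Ritz values collide in a neighborhood of inverse polynomial radius. It follows that each Ritz value moves slowly, relative to its distance from its neighbors, when the eigencomponents of $b$ are rescaled. This already gives the bounds for normal and unitary matrices.

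Section \ref{sec:gap} proves the quasi-polynomial bound. Derivatives of $\chi$ with respect to $b$ and $\overline b$ yield two families of rational functions that decay as $\alpha$ increases. We apply the maximum principle on the nested sets $\{\alpha\le e^{-a}\}$. Each increase of $a$ by $O(\log n)$ essentially halves the logarithm of the maximum of a normalized Fekete polynomial on that set. After $O(\log\ell)$ such increases, the set must be empty.

Section \ref{sec:area} drops the gap assumption. It bounds the logarithm of the resolvent norm in terms of a difference of two potentials, and shows that both are close on average to the potential of one set of $\ell$ eigenvalues.

Section \ref{sec:lower} constructs the examples. Their eigenvalues lie in small clusters along concentric rings, and $\alpha$ loses a power of $n$ across each ring. With polynomial gaps there is room for order $\log\ell$ rings. Without them there is room for order $\ell$.

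\begin{center}
\begin{tabular}{|l|l|}
\hline
\textbf{Notation}&\textbf{Meaning}\\
\hline
$\Lambda$, $\kappa$, $g$&Set of eigenvalues of $A$; $\kappa_V(A)$; $\min\{1,\gap(A)\}$.\\
$\theta_1,\ldots,\theta_\ell$&Ritz values.\\
$d_A(z)$, $d_H(z)$&Distance from $z$ to $\Lambda$, and to the Ritz values.\\
$\Pol_j$&Polynomials of degree at most $j$.\\
$\|f\|_2$, $\|f\|_\infty$&Unweighted norms of a function $f$ on $\Lambda$.\\
$\delta$, $N$&A failure probability in $(0,1/2]$; a number $N\ge n\kappa/\delta$.\\
$C$, $c$&Positive absolute constants, which may change from line to line.\\
$x\lesssim y$, $x\approx y$&$x\le N^Cy$; both $x\lesssim y$ and $y\lesssim x$.\\
\hline
\end{tabular}
\end{center}
Note that $\lesssim$ hides a fixed power of $N$, and that this power never depends on $\ell$.

\section{Reduction to orthogonal polynomials}\label{sec:reduction}

Throughout, $A$ is diagonalizable, $\|A\|\le1$, and $1\le\ell<|\Lambda|$. For functions on $\Lambda$, define
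\[
\langle f,f'\rangle=(f'(A)b)^*f(A)b,\qquad \|f\|=\|f(A)b\|.
\]
Choose an eigenvector matrix $X$ with $\|X^{-1}\|=1$ and $\|X\|=\kappa$. Let $w(\lambda)$ be the norm of the block of $X^{-1}b$ belonging to the eigenvalue $\lambda$. Then
\begin{equation}\label{eq:norms}
\|wf\|_2\le\|f\|\le\kappa\|wf\|_2 .
\end{equation}
Almost surely $w>0$, so we have an inner product on $\C^\Lambda$. Multiplication by a function $s$ has norm at most $\kappa\|s\|_\infty$, and multiplication by the variable $\lambda$ has norm at most one.

Since $\ell<|\Lambda|$, we may regard $\Pol_\ell$ as a subspace of $\C^\Lambda$. Let $\Pi$ be the orthogonal projection of $\C^\Lambda$ onto $\Pol_{\ell-1}$. The function $\Pi f$ is a polynomial, so it can be evaluated anywhere in $\C$. The compression $Q^*AQ$ is unitarily equivalent to
\[
H:\Pol_{\ell-1}\to\Pol_{\ell-1},\qquad Hq=\Pi(\lambda q).
\]
Let $\chi=\lambda^\ell-\Pi\lambda^\ell$, the monic polynomial of degree $\ell$ with least norm. Then $H$ is multiplication by $\lambda$ modulo $\chi$. Hence $\chi$ is its characteristic polynomial, and $\chi/(\lambda-\theta_a)$ is an eigenvector for $\theta_a$.

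\begin{fact}[\cite{TE,BKMS}]\label{fact:standard}
We have $\area\Lambda_\eps(H)\le\pi\ell\,\kappa_V(H)^2\eps^2$. If $H$ has simple spectrum with spectral projectors $E_a$, then $\kappa_V(H)\le\ell\max_a\|E_a\|$.
\end{fact}

Set
\[
m(z)=\min\{\|q\|:q\in\Pol_\ell,\ q(z)=1\},\qquad
\alpha(z)=\frac{|\chi(z)|\,m(z)}{\|\chi\|}\le1 .
\]

\begin{lemma}[Reduction to an angle]\label{lem:angle}
For $z\notin\Lambda$,
\[
\frac{d_A(z)}{\kappa}\,\alpha(z)\le\smin(z-H)\le(1+|z|)\,\alpha(z).
\]
\end{lemma}
\begin{proof}
Multiplication by $z-\lambda$ maps $\Pol_{\ell-1}$ onto $\mathcal Z=\{q\in\Pol_\ell:q(z)=0\}$, with singular values between $d_A(z)/\kappa$ and $1+|z|$. The operator $z-H$ is this map followed by $\Pi$. Both $\Pol_{\ell-1}$ and $\mathcal Z$ are hyperplanes in $\Pol_\ell$, so the least singular value of $\Pi|_{\mathcal Z}$ is the cosine of the angle between their normals. These normals are $\chi$ and the minimizer $q_0$ defining $m(z)$. Since $\chi-\chi(z)q_0\in\mathcal Z$, we have $\langle\chi,q_0\rangle=\chi(z)m(z)^2$. The cosine is therefore $\alpha(z)$.
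\end{proof}

\section{Rigidity of Ritz values}\label{sec:rigid}

We now examine how the Ritz values respond when the eigencomponents of $b$ are rescaled, separately in the trial space and the test space. For $s,t\in\C^\Lambda$, let
\[
\Psi(z;s,t)=\det\Big[\big\langle(1+s)(z-\lambda)\lambda^j,\ (1+\overline t)\lambda^i\big\rangle\Big]_{i,j=0}^{\ell-1}.
\]
This is a polynomial in $(z,s,t)$. It is affine in each single coordinate of $(s,t)$, because that coordinate multiplies a matrix of rank at most one. Suppose the coefficient of $z^\ell$ is nonzero. Then there is a unique monic $\chi_{s,t}$ of degree $\ell$ with
\begin{equation}\label{eq:orth}
\big\langle(1+s)\chi_{s,t},\ (1+\overline t)q\big\rangle=0\qquad\text{for all }q\in\Pol_{\ell-1}.
\end{equation}
Reducing multiplication by $\lambda$ modulo $\chi_{s,t}$ shows that $\Psi(\cdot;s,t)$ is a multiple of $\chi_{s,t}$.

\begin{lemma}[No nearby collisions]\label{lem:collision}
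There is $r\in[N^{-C},1]$ such that, with probability at least $1-\delta/2$, we have $\|b\|^2\le4n/\delta$ and, whenever $\|(s,t)\|_\infty<r$, the polynomial $\Psi(\cdot;s,t)$ has $\ell$ distinct roots, none of them in $\Lambda$.
\end{lemma}
\begin{proof}
For $u,v\in\C^n$, consider $\det[v^{\mathsf T}(A^*)^i(z-A)A^ju]_{i,j=0}^{\ell-1}$ as a polynomial in $z$ of formal degree $\ell$. Let $G(u,v)$ be the product of its leading coefficient, its discriminant, and its values at the points of $\Lambda$. The degree of $G$ is at most $2\ell(2\ell-1+n)\le6n^2$.

If $u=\overline v$ is a sum of eigenvectors for $\ell$ distinct eigenvalues, then the determinant has degree $\ell$ and exactly those roots. As $\ell<|\Lambda|$, they can be chosen to avoid any given eigenvalue. Thus no factor of $G$ vanishes identically.

Use the complex coordinates $(x,y)$ given by $u=x+iy$ and $v=x-iy$. In these coordinates $(b,\overline b)$ is a real Gaussian point. By Lemma \ref{lem:zerofree} in the appendix, with probability at least $1-\delta/4$ there is no zero of $G$ within distance $N^{-C}$ of this point. By Markov's inequality, $\|b\|^2\le4n/\delta$ with the same probability. Finally, $\Psi(\cdot;s,t)$ corresponds to $u=(I+s(A))b$ and $\overline v=(I+\overline t(A))b$, a displacement of at most $\kappa\|b\|\|(s,t)\|_\infty$.
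\end{proof}

We work on this event until the end of Section \ref{sec:area}. Let $\gamma_a>0$ be the distance from $\theta_a$ to the set $\Lambda\cup\{\theta_{a'}:a'\ne a\}$.

\begin{proposition}[Rigidity]\label{prop:rigid}
Let $K=64n/r$, so that $K\lesssim1$. The roots of $\chi_{s,t}$ are holomorphic functions $\theta_a(s,t)$ on the polydisk $\|(s,t)\|_\infty<r$, and
\begin{equation}\label{eq:move}
|\theta_a(s,t)-\theta_a|\le K\gamma_a\|(s,t)\|_\infty\qquad\text{when }\|(s,t)\|_\infty\le1/K.
\end{equation}
Moreover, for every $s\in\C^\Lambda$,
\begin{equation}\label{eq:expand}
\Pi(s\chi)=\sum_{a=1}^\ell v_a(s)\frac{\chi}{\lambda-\theta_a}
\qquad\text{with}\qquad|v_a(s)|\le K\gamma_a\|s\|_\infty.
\end{equation}
\end{proposition}
\begin{proof}
The roots are simple and the polydisk is simply connected, so they have holomorphic branches. Write $p=(s,t)$, and define $\gamma_a(p)$ using the roots at $p$.

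Fix $p$ with $\|p\|_\infty\le r/2$, and vary one coordinate over an open disk of radius $r/2$. Suppose some $z$ is a root at two points of this disk. Since $\Psi(z;\cdot)$ is affine there, $z$ is a root throughout the disk. By connectedness one branch is identically $z$, and no other branch ever takes that value. Consequently a nonconstant branch is injective and omits the central values of all other branches. It also omits $\Lambda$. Koebe's quarter theorem says that the image of a disk of radius $r/2$ under an injective holomorphic map contains a disk about the central value, of radius $r/8$ times the modulus of the central derivative. So every partial derivative of $\theta_a$ at $p$ has modulus at most $8\gamma_a(p)/r$.

Now let $\|p\|_\infty\le1/K$. There are at most $2n$ coordinates, so for $\tau\in[0,1]$,
\[
\left|\frac{d}{d\tau}\theta_a(\tau p)\right|\le\frac K4\|p\|_\infty\,\gamma_a(\tau p)\le\frac14\gamma_a(\tau p).
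\]
Each difference $\theta_a-\theta_{a'}$ or $\theta_a-\lambda$ therefore has logarithmic derivative of modulus at most $1/2$ along the segment. Hence $\gamma_a(\tau p)\le e^{1/2}\gamma_a$, and integration gives \eqref{eq:move}.

Differentiating \eqref{eq:orth} at the origin in the direction $(s,0)$ gives $\dot\chi=-\Pi(s\chi)$. Since also $\dot\chi=-\sum_a\dot\theta_a\,\chi/(\lambda-\theta_a)$, we obtain \eqref{eq:expand} with $v_a(s)=\dot\theta_a$.
\end{proof}

We have $\gamma_a\le|z-\theta_a|+d_A(z)$ for every $z$. So if $z$ is not a Ritz value, \eqref{eq:expand} gives
\begin{equation}\label{eq:pointwise}
|\Pi(s\chi)(z)|\le\ell K\left(1+\frac{d_A(z)}{d_H(z)}\right)|\chi(z)|\,\|s\|_\infty .
\end{equation}
This estimate drives the next two sections. First we record the consequences that need no potential theory.

\begin{lemma}[Separation]\label{lem:sep}
Any two Ritz values are at distance at least $g/(16K)$.
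\end{lemma}
\begin{proof}
Suppose $|\theta_1-\theta_2|\le g/4$. Let $\lambda_0\in\Lambda$ be nearest to $\theta_1$, and set
\[
s(\lambda)=\frac{\lambda-\lambda_0}{(\lambda-\theta_1)(\lambda-\theta_2)}.
\]
Every other eigenvalue satisfies $|\lambda-\theta_1|\ge|\lambda-\lambda_0|/2$ and $|\lambda-\theta_2|\ge g/4$, so $\|s\|_\infty\le8/g$. Since $s\chi\in\Pol_{\ell-1}$, the numbers $v_a(s)$ are the residues of $s$. Thus $1=v_1(s)+v_2(s)\le16K|\theta_1-\theta_2|/g$.
\end{proof}

\begin{theorem}\label{thm:normal}
If $A$ is normal, then $\kappa_V(Q^*AQ)\le(n/\delta)^{C\ell}$ with probability at least $1-\delta$. If $A$ is unitary, the bound improves to $(n/\delta)^C$.
\end{theorem}
\begin{proof}
Take $N=n/\delta$. Here $\|f\|=\|wf\|_2$. By Fact \ref{fact:standard} it suffices to bound each spectral projector, say $E_1$.

Let $|z-\theta_1|=\gamma_1/2$. Then $d_A(z)\ge\gamma_1/2$ and $|z-\theta_a|\ge\gamma_a/2$ for all $a$. Define $Yq=\Pi(|z-\lambda|q)$ on $\Pol_{\ell-1}$. This operator is self-adjoint and at least $d_A(z)$. By Cauchy--Schwarz, $Y^{-1/2}(z-H)Y^{-1/2}$ is a contraction, so its least singular value is at least the modulus of its determinant. Therefore
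\[
\|(z-H)^{-1}\|\le\frac{|\det((z-H)^{-1}Y)|}{d_A(z)}.
\]
We bound the determinant using the norm $\|q\|_*=\|(z-\lambda)q/\chi\|_\infty$. With $s=|z-\lambda|q/\chi$, formula \eqref{eq:expand} expands $Yq$ in eigenvectors of $H$. It gives
\[
\|(z-H)^{-1}Yq\|_*\le K\|q\|_*\max_{\lambda\in\Lambda}\sum_a\frac{\gamma_a|z-\lambda|}{|z-\theta_a||\lambda-\theta_a|}\le3\ell K\|q\|_*,
\]
where we used $|z-\lambda|\le|z-\theta_a|+|\lambda-\theta_a|$. The determinant thus has modulus at most $(3\ell K)^\ell$. Integrating the resolvent around the circle gives $\|E_1\|\le(3\ell K)^\ell$.

If $A$ is unitary, the antiunitary involution $f\mapsto\lambda^{\ell-1}\overline f$ preserves $\Pol_{\ell-1}$ and conjugates $H$ to $H^*$. It carries the right eigenvector $x=\chi/(\lambda-\theta_1)$ to a left eigenvector $y$ with $|y|=|x|$ on $\Lambda$. The function $s=y/\chi$ has $\|s\|_\infty\le1/\gamma_1$, and $E_1y=v_1(s)x$. The norm of $E_1$ is attained at $y$, so $\|E_1\|=|v_1(s)|\le K$.
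\end{proof}

\section{Least singular value}\label{sec:gap}

This section bounds $\smin(z-H)$ from below on a grid that separates the Ritz values. Throughout it, we take $N=n\kappa/(g\delta)$.

Each coordinate of $X^{-1}b$ is a complex Gaussian of variance at least $\kappa^{-2}$, so $\Pr(w(\lambda)\le\eta)\le\kappa^2\eta^2$. At the cost of a further $\delta/2$ in probability, we may assume $w\approx1$ on $\Lambda$. By \eqref{eq:norms},
\begin{equation}\label{eq:flat}
\|f\|\approx\|f\|_\infty\qquad\text{for all }f\in\C^\Lambda.
\end{equation}
The rest of the section is deterministic.

\subsection{Fekete points and a grid}

Choose $S\subset\Lambda$ of size $\ell+1$ maximizing the product of its pairwise distances. Set
\[
\omega(z)=\prod_{\mu\in S}(z-\mu),\qquad M=\min_{\mu\in S}|\omega'(\mu)|,\qquad W=\omega/M.
\]
By maximality, the Lagrange polynomials $l_\mu(z)=\omega(z)/(\omega'(\mu)(z-\mu))$ are bounded by one on $\Lambda$.

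Let $g'=g/(16K)$. Take a square grid of side $\varrho=g'/(10n)$ whose lines stay at distance at least $\varrho/(10n)$ from all eigenvalues and Ritz values. Such a grid exists because these points exclude at most two fifths of the shifts in each direction. A \emph{cell} is a closed square of the grid that meets the closed disk $\ball(0,2)$. Let $\Gamma$ be the union of the boundaries of the cells. On $\Gamma$ we have $|z|\le3$ and $d_A(z),d_H(z)\gtrsim1$. A \emph{node cell} is one containing a point of $S$, and a \emph{hole cell} is one containing a point of $\Lambda\setminus S$. Define
\[
L(z)=\log|\omega(z)/\chi(z)|\qquad(z\in\Gamma).
\]

\begin{lemma}\label{lem:grid}
On $\Gamma$ we have $m(z)\approx1/|W(z)|$ and $\alpha(z)\approx e^{-L(z)}$. Moreover, the following hold with $T=C\log N$.
\begin{enumerate}[(i)]
\item $L$ varies by at most $T$ on the boundary of each cell, and $L<T$ on the boundary of the union of all cells.
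\item $\log|W|\le\ell T$ on every cell, $\log|W|\le T$ on every hole cell, and $\log|W|\ge-T$ on the boundary of every node cell.
\end{enumerate}
\end{lemma}
\begin{proof}
Lagrange interpolation and \eqref{eq:flat} give $1/m(z)\approx\max_\mu|l_\mu(z)|\approx|W(z)|$ on $\Gamma$. Each $\omega'(\mu)l_\mu$ is monic of degree $\ell$, so $\|\chi\|\lesssim M$. The identity $\sum_{\mu\in S}\chi(\mu)/\omega'(\mu)=1$ gives $\|\chi\|\gtrsim M$. Hence $\alpha\approx e^{-L}$.

By Lemma \ref{lem:sep}, at most one eigenvalue and at most one Ritz value lie within $g'/4$ of a given cell. For these points $\mu$, we have $|z-\mu|\approx1$ on the boundary of the cell. For every other eigenvalue or Ritz value, $|z-\mu|$ varies over the cell by a factor of at most $1+1/n$. This proves the first part of (i). On the boundary of the union of all cells, $|z|\ge2$, so $\smin(z-H)\ge1$. Lemma \ref{lem:angle} gives $\alpha\ge1/4$ there, which proves the second part.

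For (ii), we have $M\ge g^\ell$, and $|\omega|\le4^{\ell+1}$ on every cell. The bound on the Lagrange polynomials gives $|W|\le2$ on $\Lambda$, so $|W|\le2e$ on a hole cell. On the boundary of the node cell containing $\mu$, we have $|W(z)|\ge|z-\mu||W'(\mu)|/e\gtrsim1$.
\end{proof}

\subsection{Peak functions}

It remains to bound $L$ from above. We use rigidity to build functions that equal one at a chosen point and are small wherever $L$ is much lower than at that point.

\begin{lemma}[Peak functions]\label{lem:peak}
After increasing the constant in $T$, the following exist for every $\zeta\in\Gamma$.
\begin{enumerate}[(i)]
\item A rational function $G_\zeta$ with all finite poles in $\Lambda\setminus S$, such that $G_\zeta(\zeta)=1$ and
\[
\log|G_\zeta(z)|\le T+\min\{0,\ L(z)-L(\zeta)\}\qquad(z\in\Gamma).
\]
\item A polynomial $F_\zeta\in\Pol_\ell$ such that $F_\zeta(\zeta)=W(\zeta)$ and
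\[
\log|F_\zeta(z)/W(z)|\le T+L(z)-L(\zeta)\qquad(z\in\Gamma).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $z\notin\Lambda$, define
\[
s_z=\frac1{z-\lambda},\qquad e_z=s_z-\Pi s_z,\qquad q_z=1-(z-\lambda)\Pi s_z\in\Pol_\ell.
\]
Thus $q_z(z)=1$, and $q_z=(z-\lambda)e_z$ on $\Lambda$. If $q\in\Pol_\ell$, then $s_zq-q(z)s_z\in\Pol_{\ell-1}$, so
\begin{equation}\label{eq:rankone}
(I-\Pi)(s_zq)=q(z)e_z.
\end{equation}
For $z\in\Gamma$ we have $\|s_z\|_\infty\lesssim1$. Applying \eqref{eq:rankone} to the minimizer defining $m(z)$ gives $\|e_z\|\lesssim m(z)$. Also $m(z)\le\|q_z\|\le4\|e_z\|$. Hence $\|e_z\|\approx\|q_z\|\approx m(z)$.

For (i), put $G_\zeta(z)=q_z(\zeta)\,\omega(z)/\omega(\zeta)$. As a function of $z$,
\[
q_z(\zeta)=1-(z-\zeta)\sum_{\mu\in\Lambda}\frac{(\Pi\mathbf1_\mu)(\zeta)}{z-\mu},
\]
so $G_\zeta$ has the stated poles and $G_\zeta(\zeta)=1$. On $\Gamma$,
\[
|q_z(\zeta)|\le\|q_z\|/m(\zeta)\approx|\omega(\zeta)/\omega(z)|,
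\]
so $|G_\zeta(z)|\lesssim1$. Next, take $q=\chi$ in \eqref{eq:rankone} and multiply by $z-\lambda$. The result is an identity in $\Pol_\ell$,
\[
\chi(z)q_z=\chi-(z-\lambda)\Pi(s_z\chi).
\]
Evaluating at $\zeta$ and using \eqref{eq:pointwise} gives $|\chi(z)q_z(\zeta)|\lesssim|\chi(\zeta)|$. That is, $|G_\zeta(z)|\lesssim e^{L(z)-L(\zeta)}$.

For (ii), fix $z\in\Gamma$ and expand in complex parameters $\sigma,\tau$:
\[
\chi_{\sigma s_z,\,\tau\overline{s_z}}=\chi+\sigma p_{10}+\tau p_{01}+\sigma\tau p_{11}+\cdots,\qquad p_{10},p_{01},p_{11}\in\Pol_{\ell-1}.
\]
If $\xi\in\Gamma\cup\Lambda$, then $\gamma_a\lesssim|\xi-\theta_a|$ for every $a$. By \eqref{eq:move}, for $|\sigma|,|\tau|\le N^{-C}$ each root moves by at most $|\xi-\theta_a|/\ell$. The left side then has modulus at most $e|\chi(\xi)|$ at $\xi$. Cauchy's estimates give
\begin{equation}\label{eq:cauchy}
|p_{01}(\xi)|,\ |p_{11}(\xi)|\lesssim|\chi(\xi)|\qquad(\xi\in\Gamma\cup\Lambda).
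\end{equation}
The coefficient of $\sigma$ in \eqref{eq:orth}, together with \eqref{eq:rankone}, shows that $p_{10}+s_z\chi=\chi(z)e_z$. The coefficient of $\sigma\tau$ then shows, for $q\in\Pol_{\ell-1}$, that
\[
\langle p_{11}+s_zp_{01},q\rangle=-\chi(z)\langle e_z,s_zq\rangle=-\chi(z)\|e_z\|^2\,\overline{q(z)}.
\]
Let $k_z\in\Pol_\ell$ be the reproducing kernel, defined by $\langle q,k_z\rangle=q(z)$ for $q\in\Pol_\ell$. The last display identifies $\Pi k_z$, and adding the component along $\chi$ gives
\[
k_z=-\frac{p_{11}+\Pi(s_zp_{01})}{\chi(z)\|e_z\|^2}+\frac{\overline{\chi(z)}}{\|\chi\|^2}\,\chi .
\]
By \eqref{eq:cauchy}, $\|s_zp_{01}/\chi\|_\infty\lesssim1$. So \eqref{eq:pointwise}, \eqref{eq:cauchy} and $\alpha(z)\le1$ yield
\[
|k_z(\zeta)|\lesssim\frac{|\chi(\zeta)|}{|\chi(z)|\,m(z)^2}.
\]
Set $F_\zeta=W(\zeta)m(\zeta)^2k_\zeta$. Since $k_\zeta(\zeta)=m(\zeta)^{-2}$ and $|k_\zeta(z)|=|k_z(\zeta)|$, we have $F_\zeta(\zeta)=W(\zeta)$ and
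\[
|F_\zeta(z)/W(z)|\approx m(\zeta)m(z)|k_z(\zeta)|\lesssim\alpha(\zeta)/\alpha(z)\approx e^{L(z)-L(\zeta)}.\qedhere
\]
\end{proof}

\subsection{The halving argument}

\begin{proposition}\label{prop:halving}
On $\Gamma$ we have $L\le(7+4\lceil\log_2\ell\rceil)T$.
\end{proposition}
\begin{proof}
For $a\ge2T$, let $\Omega_a$ be the union of those cells whose boundary contains a point with $L\ge a$. By Lemma \ref{lem:grid}(i), none of these cells touches the boundary of the union of all cells. Every point of $\partial\Omega_a$ therefore lies on a cell that was not selected, and so $L<a$ on $\partial\Omega_a$. Put
\[
\mathcal M(a)=\max\Big\{0,\ \max_{\Omega_a}\log|W|\Big\},
\]
with $\mathcal M(a)=0$ if $\Omega_a$ is empty. We claim that
\begin{equation}\label{eq:halve}
\mathcal M(a+4T)\le T+\tfrac12\mathcal M(a).
\end{equation}

Assume $\Omega_{a+4T}$ is nonempty. The maximum of $|W|$ on it is attained at a point $\zeta$ on the boundary of one of its cells, so $L(\zeta)\ge a+3T$. If that cell is a hole cell, \eqref{eq:halve} follows from Lemma \ref{lem:grid}(ii). Otherwise $\zeta$ lies in the union $U$ of the cells of $\Omega_a$ that are not hole cells. With $t=\mathcal M(a)/(2T)$, the function
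\[
v=\log|W|+t\log|G_\zeta|
\]
is subharmonic near $U$. A point of $\partial U$ lies on a hole cell or on $\partial\Omega_a$. In the first case $v\le T+tT$. In the second, $\log|G_\zeta|\le-2T$, so $v\le\mathcal M(a)-2tT=0$. The maximum principle gives $\log|W(\zeta)|=v(\zeta)\le T+tT$, which proves \eqref{eq:halve}.

We start from $\mathcal M(2T)\le\ell T$. Iterating \eqref{eq:halve} gives
\[
\mathcal M(a_0)\le3T\qquad\text{for}\qquad a_0=2T+4T\lceil\log_2\ell\rceil .
\]
Suppose now that $L(\zeta)>a_0+5T$ for some $\zeta\in\Gamma$. On $\partial\Omega_{a_0}$, Lemma \ref{lem:peak}(ii) gives
\[
\log|F_\zeta|\le3T+T+a_0-L(\zeta)<-T.
\]
By the maximum principle, $\log|F_\zeta|<-T$ throughout $\Omega_{a_0}$.

On the other hand, $F_\zeta/W$ has poles only in $S$, vanishes at infinity, and equals one at $\zeta$. So $|F_\zeta(z)/W(z)|\ge1$ at some point $z$ on the boundary of a node cell. Lemma \ref{lem:peak}(ii) forces $L(z)\ge L(\zeta)-T$, so $z\in\Omega_{a_0}$. But Lemma \ref{lem:grid}(ii) gives $\log|F_\zeta(z)|\ge\log|W(z)|\ge-T$, a contradiction.
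\end{proof}

\begin{theorem}\label{thm:gap}
Let $A$ be diagonalizable with $\|A\|\le1$, and let $N=n\kappa_V(A)/(g\delta)$. With probability at least $1-\delta$, the Ritz values are pairwise at distance at least $N^{-C}$, and
\[
\kappa_V(Q^*AQ)\le N^{C\log(2\ell)},\qquad
\area\Lambda_\eps(Q^*AQ)\le N^{C\log(2\ell)}\eps^2\quad\text{for all }\eps>0.
\]
\end{theorem}
\begin{proof}
The separation is Lemma \ref{lem:sep}. Lemmas \ref{lem:angle} and \ref{lem:grid} and Proposition \ref{prop:halving} give $\|(z-H)^{-1}\|\le N^{C\log(2\ell)}$ on $\Gamma$. Each Ritz value lies in the interior of a cell containing no other Ritz value. Integrating the resolvent around that cell bounds its spectral projector, and Fact \ref{fact:standard} finishes the proof.
\end{proof}

\section{Pseudospectral area}\label{sec:area}

We now make no assumption on the gap, and take $N=n\kappa/\delta$. We will compare the weight $w$ with a second weight on $\Lambda$, namely $w'=1/\chi$.

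For a nowhere vanishing $u\in\C^\Lambda$, let $V_u$ be the matrix with columns $u,\lambda u,\ldots,\lambda^{\ell-1}u$, and let $\vol(u)=\det(V_u^*V_u)^{1/2}$. Let $m_u(z)$ be the minimum of $\|uq\|_2$ over $q\in\Pol_\ell$ with $q(z)=1$, and let $m_u(\infty)$ be the minimum over monic $q$ of degree $\ell$. Computing the volume spanned by $u,\ldots,\lambda^\ell u$ as base times height, in two ways, gives $\vol(u)m_u(\infty)=\vol((z-\lambda)u)\,m_u(z)$. We may therefore define, for $z\notin\Lambda$,
\begin{equation}\label{eq:potential}
U_u(z)=\log\frac{m_u(\infty)}{m_u(z)}=\log\frac{\vol((z-\lambda)u)}{\vol(u)}.
\end{equation}
Call a set $S\subset\Lambda$ of size $\ell$ \emph{$\Delta$-Fekete for $u$} if the minor of $V_u$ on the rows $S$ has modulus at least $e^{-\Delta}\vol(u)$.

\begin{lemma}[Change of weight]\label{lem:weights}
If $z$ is neither an eigenvalue nor a Ritz value, then
\[
\|(z-H)^{-1}\|\lesssim\left(\frac1{d_A(z)}+\frac1{d_H(z)}\right)e^{U_w(z)-U_{w'}(z)}.
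\]
Moreover, one set $S$ is $(C\ell\log N)$-Fekete for both $w$ and $w'$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:angle} and \eqref{eq:norms} give $\|(z-H)^{-1}\|\le\kappa^2e^{U_w(z)}/(d_A(z)|\chi(z)|)$. Given $q\in\Pol_\ell$, put $s=q/\chi$ on $\Lambda$ and write $q=\Pi(s\chi)+a\chi$ with $a\in\C$. Applying \eqref{eq:pointwise} at an eigenvalue shows that $|a|\lesssim\|s\|_\infty$. Applying it at $z$ then gives
\[
|q(z)|\lesssim\left(1+\frac{d_A(z)}{d_H(z)}\right)|\chi(z)|\,\|w'q\|_2 .
\]
Since $m_{w'}(\infty)\le\|w'\chi\|_2\le\sqrt n$, we get $e^{U_{w'}(z)}\lesssim(1+d_A(z)/d_H(z))|\chi(z)|$. This proves the first claim.

View $\Pi$ as a matrix in the standard basis of $\C^\Lambda$. It is a projection of rank $\ell$, so its principal minors of order $\ell$ sum to one. Choose $S$ with $|\det\Pi_{SS}|\ge n^{-\ell}$. For $u\in\{w,w'\}$, the matrix $\diag(u)\Pi\diag(u)^{-1}$ has Euclidean operator norm at most $N^C$, by \eqref{eq:norms} and \eqref{eq:pointwise} respectively. Its columns indexed by $S$ form a basis for the column space of $V_u$. This basis has volume at most $N^{C\ell}$, and its minor on the rows $S$ is $\det\Pi_{SS}$. The ratio of a minor to the volume does not depend on the basis, which proves the second claim.
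\end{proof}

An approximate Fekete set determines the potential on average.

\begin{lemma}\label{lem:potential}
Let $S$ be $\Delta$-Fekete for $u$, where $\Delta>0$, and put $U_S(z)=\sum_{\lambda\in S}\log|z-\lambda|$. Let $z$ be uniform on a set $\Omega\subset\ball(0,2)$ of positive area, and let $\rho=6\sqrt{\pi/\area\Omega}$. Then
\[
\big|\E[U_u(z)-U_S(z)]\big|\le2\sqrt{\Delta\log\rho}+\log\rho+2\log n .
\]
\end{lemma}
\begin{proof}
Among sets of a given area, the integral of $1/|z-\mu|$ is largest for a disk centered at $\mu$. Hence $\E[|z-\lambda|/|z-\mu|]\le\rho$ for $\lambda,\mu\in\Lambda$. Take independent copies $z_1,\ldots,z_k$ of $z$, and set
\[
y_i(\lambda)=\prod_{j\le i}(z_j-\lambda),\qquad o_i=\log\frac{\max_\Lambda|y_i|}{\min_\Lambda|y_i|}\qquad(0\le i\le k).
\]
Bounding a maximum over pairs by a sum and using Jensen's inequality gives $\E o_i\le2\log n+k\log\rho$. The first formula in \eqref{eq:potential} shows that $U_{y_iu}$ and $U_{u/y_i}$ differ from $U_u$ by at most $o_i$ at every point. The second formula gives
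\[
\log\frac{\vol(y_ku)}{\vol(u)}=\sum_{i=1}^kU_{y_{i-1}u}(z_i),\qquad
\log\frac{\vol(u/y_k)}{\vol(u)}=-\sum_{i=1}^kU_{u/y_i}(z_i).
\]
A volume is at least the modulus of the minor on the rows $S$. The two left sides are therefore at least $\sum_iU_S(z_i)-\Delta$ and $-\sum_iU_S(z_i)-\Delta$, respectively. Together these give
\[
\Big|\sum_{i=1}^k\big(U_u(z_i)-U_S(z_i)\big)\Big|\le\Delta+\sum_{i=1}^ko_i .
\]
Take expectations, divide by $k$, and choose $k=\lceil\sqrt{\Delta/\log\rho}\,\rceil$.
\end{proof}

\begin{theorem}\label{thm:area}
Let $A$ be diagonalizable with $\|A\|\le1$, and let $N=n\kappa_V(A)/\delta$. With probability at least $1-\delta$, for all $0<\eps\le N^{-C}$,
\[
\area\Lambda_\eps(Q^*AQ)\le C\eps^\beta,\qquad\beta=c\min\left\{1,\frac{\log(1/\eps)}{\ell\log N}\right\}.
\]
\end{theorem}
\begin{proof}
The points within $\sqrt\eps$ of an eigenvalue or a Ritz value have total area at most $2\pi n\eps\le2\pi\sqrt\eps$. Let $\Omega$ be the rest of $\Lambda_\eps(H)$. It lies in $\ball(0,2)$, and we may assume it has positive area. Put $t=\log(1/\eps)$. By Lemma \ref{lem:weights},
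\[
U_w-U_{w'}\ge t/2-C\log N\qquad\text{on }\Omega.
\]
Apply Lemma \ref{lem:potential} to both weights, using their common set $S$. When $t$ exceeds a large multiple of $\log N$, we obtain
\[
t/4\le C\sqrt{\ell\log N\log\rho}+2\log\rho .
\]
Thus $\log\rho\ge c\min\{t,\ t^2/(\ell\log N)\}$. Since $\area\Omega=36\pi\rho^{-2}$, the theorem follows.
\end{proof}

\section{Lower bounds}\label{sec:lower}

One family of diagonal matrices attains all three bounds. In this section $n$ exceeds a large absolute constant and $B=n^{1/200}$.

\subsection{Rings of clusters}

Fix positive integers $h$ and $R$, and let $J=14h$. For $s=0,\ldots,R$, \emph{ring $s$} consists of the $J$ \emph{centers} $y=B^{2s/h}\zeta$ with $\zeta^J=1$. Give each center a positive integer $k_y$, and set
\[
\phi(z)=\prod_y(1-z/y)^{k_y},\qquad\ell=hR+\sum_yk_y .
\]
Given $\tau>0$, define the relative radius $\eta_y>0$ of a center $y$ in ring $s$ by
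\begin{equation}\label{eq:balance}
\eta_y^{k_y}\prod_{y'\ne y}|1-y/y'|^{k_{y'}}=\tau B^{-s^2}.
\end{equation}
We call the parameters \emph{admissible} if $\ell\le B$ and $\eta_y\le B^{-40}$ for all $y$.

There are $P=J(R+1)\le\ell$ centers. Write $n=\sum_yn_y$ with integers $n_y$ satisfying $|n_y-n/P|\le1$. Let $A_0$ be the diagonal matrix with eigenvalues
\[
\lambda=y(1-\eta_y\xi),\qquad\xi^{n_y}=1,
\]
and let $A=A_0/(2B^{2R/h})$. For admissible parameters, $\|A\|\le1$.

The purpose of \eqref{eq:balance} is to make $|\phi|$ nearly equal to $\tau B^{-s^2}$ on the clusters of ring $s$. Factoring $\phi$ out of every polynomial then produces a Gaussian weight in the ring index, although $b$ treats all eigenvalues alike.

\begin{proposition}\label{prop:rings}
For admissible parameters, with probability at least $1-1/n$,
\[
\smin(z-Q^*AQ)\le B^{11-6R}\qquad\text{for all }|z|\le\tfrac14B^{-2R/h}.
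\]
\end{proposition}
\begin{proof}
The function $\alpha$ is unchanged when the matrix and $z$ are scaled together. By Lemma \ref{lem:angle}, it suffices to show for $A_0$ that $\alpha(z)\le\frac12B^{11-6R}$ when $|z|\le1/2$.

Since $n_y\ge n^{0.99}>\ell$, Bernstein's inequality and a union bound show that, with probability at least $1-1/n$,
\begin{equation}\label{eq:noise}
\frac Pn\sum_{\xi^{n_y}=1}|b_{y(1-\eta_y\xi)}|^2\xi^j=\mathbf1_{j=0}+O(n^{-1/4})\qquad\text{for all $y$ and all integers }|j|\le\ell.
\end{equation}
Here coordinates of $b$ are indexed by eigenvalues, and $n^{-1/4}=B^{-50}$. We use no other property of $b$.

\emph{A localized basis.} Consider the $\ell+1$ rational functions
\begin{align*}
f_a(z)&=B^{-(a/h)^2}z^a&&(0\le a\le hR),\\
f_{y,j}(z)&=\sqrt J\,f_{hs}(z)\left(\frac{\eta_y}{1-z/y}\right)^j&&(y\text{ in ring }s,\ 1\le j\le k_y).
\end{align*}
Assign them the \emph{levels} $\nu(f_a)=a/h$ and $\nu(f_{y,j})=s$. Their pole orders show that they are linearly independent. The products $\phi f$ form a basis of $\Pol_\ell$, and omitting $f=f_{hR}$ leaves a basis of $\Pol_{\ell-1}$.

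Distinct centers satisfy $|y-y'|\ge\max(|y|,|y'|)/J$. Let $\lambda=y(1-\eta_y\xi)$ be an eigenvalue, with $y=B^{2s/h}\zeta$. Since $J\le\ell\le B$, admissibility and \eqref{eq:balance} give
\[
|\phi(\lambda)|=\tau B^{-s^2}(1+O(B^{-38})),\qquad\lambda^a=y^a(1+O(B^{-39})),\qquad|1-\lambda/y'|\ge\frac1{2J}
\]
for $0\le a\le\ell$ and $y'\ne y$. Consequently each basis function satisfies
\begin{equation}\label{eq:model}
\tau^{-1}|\phi(\lambda)|f(\lambda)=B^{-(s-\nu(f))^2}\big(\widehat f(\lambda)+O(B^{-37})\big),
\end{equation}
where $\widehat f_a(\lambda)=\zeta^a$ and $\widehat f_{y',j}(\lambda)=\sqrt J\,\zeta^{hs}\xi^{-j}\mathbf1_{y'=y}$.

\emph{The Gram matrix.} Define
\[
G_{ff'}=\frac{P}{nJ\tau^2}\langle\phi f',\phi f\rangle .
\]
By \eqref{eq:noise} and \eqref{eq:model}, ring $s$ contributes $B^{-(s-\nu(f))^2-(s-\nu(f'))^2}(\iota+O(B^{-36}))$ to this entry. Here $\iota=1$ if $f=f_a$ and $f'=f_{a'}$ with $J\mid a-a'$, or if $f=f'=f_{y,j}$ with $y$ in ring $s$. Otherwise $\iota=0$.

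Write $d=|\nu(f)-\nu(f')|$. Completing the square shows that the prefactors sum over $s$ to at most $3B^{-d^2/2}$. If $f\ne f'$, then $\iota=1$ requires $d\ge J/h=14$. Hence $G=D+Z$, where $D$ is diagonal with entries in $[B^{-1/2},3]$ and
\[
|Z_{ff'}|\le CB^{-d^2/2}\big(B^{-36}+\mathbf1_{d\ge14}\big).
\]
The quantity $6d-d^2/2$ is always at most $18$, and it is at most $-14$ when $d\ge14$. So for every $f$,
\begin{equation}\label{eq:dominance}
\sum_{f'}B^{6|\nu(f)-\nu(f')|}|Z_{ff'}|\le CB^{-13}\le\tfrac12B^{-1/2}.
\end{equation}
In particular, the eigenvalues of $G$ lie in $[\frac12B^{-1/2},4]$.

\emph{Decay of the orthogonal polynomial.} Let $p=\phi\sum_fx_ff$ be the multiple of $\chi$ with $x_{f_{hR}}=1$. Orthogonality says that $(Gx)_f=0$ for $f\ne f_{hR}$. Put $\widetilde x_f=B^{6(R-\nu(f))}|x_f|$. By \eqref{eq:dominance}, $\widetilde x_f\le\frac12\max_{f'}\widetilde x_{f'}$ for $f\ne f_{hR}$. The maximum is thus attained at $f_{hR}$, and
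\[
|x_f|\le B^{-6(R-\nu(f))}\qquad\text{for all }f.
\]
For $|z|\le1/2$, every basis function has $|f(z)|\le B^{-\nu(f)^2}$. Since $6\nu-\nu^2\le9$, we get $|p(z)/\phi(z)|\le(\ell+1)B^{9-6R}$. The bounds on the eigenvalues of $G$ give $\|\phi\|/\|p\|\le3B^{1/4}$. Finally $m(z)\le\|\phi\|/|\phi(z)|$, so
\[
\alpha(z)\le\frac{|p(z)|}{|\phi(z)|}\cdot\frac{\|\phi\|}{\|p\|}\le\tfrac12B^{11-6R}.\qedhere
\]
\end{proof}

\subsection{Choice of parameters}

\begin{theorem}\label{thm:lower}
Let $C\le\ell_0\le n^{1/200}$ and $0<\eps\le1/n$. For each of the following statements, there are a normal matrix $A\in\C^{n\times n}$ with simple spectrum and $\|A\|\le1$, and a step $\ell\le\ell_0$, for which the statement holds with probability at least $1-1/n$.
\begin{enumerate}
\item $\kappa_V(Q^*AQ)\ge n^{c\log\ell_0}$, while $\gap(A)\ge n^{-2}$.
\item $\kappa_V(Q^*AQ)\ge n^{c\ell_0}$.
\item $\area\Lambda_\eps(Q^*AQ)\ge c\,\eps^\beta$, where $\beta=\min\{2,\ C\log(1/\eps)/(\ell_0\log n)\}$.
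\end{enumerate}
\end{theorem}
\begin{proof}
On the event in Proposition \ref{prop:rings}, Fact \ref{fact:standard} gives
\begin{equation}\label{eq:kappalower}
\kappa_V(Q^*AQ)\ge\frac{B^{6R-11-2R/h}}{4\sqrt\ell}\ge B^{6R-12-2R/h}.
\end{equation}

For the first statement, take $h=R=\lfloor\frac12\log_2\ell_0\rfloor$, $\tau=B^{-84}$, and $k_y=2^s$ on ring $s$. Then $\ell=R^2+14R(2^{R+1}-1)\le\ell_0$. The product in \eqref{eq:balance} equals
\[
J^{2^s}\prod_{s'\ne s}\big|1-B^{28(s-s')}\big|^{2^{s'}}.
\]
Using $\sum_{s'<s}(s-s')2^{s'}=2^{s+1}-s-2$, we find
\[
\log_B(1/\eta_y)=56+\frac{s^2-28s+28}{2^s}+\log_BJ+O(B^{-27})\in[49,86].
\]
So the parameters are admissible. Eigenvalues of $A_0$ in one cluster are at least $4B^{-86}/n$ apart, and those in different clusters are at least $1/(2J)$ apart. As $A=A_0/(2B^2)$, we have $\gap(A)\ge B^{-88}/n\ge n^{-2}$. Now \eqref{eq:kappalower} gives the lower bound $B^{6R-14}$.

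For the other two statements, take $k_y=1$ for all $y$, and take $\tau$ small enough that every $\eta_y\le B^{-40}$. Then $\ell\le29hR$. The second statement follows from \eqref{eq:kappalower} with $h=1$ and $R=\lfloor\ell_0/29\rfloor$.

For the third, put $t=\log_B(1/\eps)\ge200$ and $R=\lceil t\rceil\le2t$, so that $B^{11-6R}\le\eps$. The area is always at least $\pi\eps^2$, which suffices if $R>\ell_0/29$. Otherwise take $h=\lfloor\ell_0/(29R)\rfloor\ge\ell_0/(58R)$. By Proposition \ref{prop:rings}, the area is then also at least
\[
\frac\pi{16}B^{-4R/h}\ge\frac\pi{16}\,\eps^{928t/\ell_0}.\qedhere
\]
\end{proof}

Estimate \eqref{eq:noise} also holds for real Gaussian vectors and for random signs, so Theorem \ref{thm:lower} applies to those starting vectors too. Our upper bounds use that $b$ is complex, and we do not know whether they extend to real starting vectors.

\begin{proof}[Proof of Corollary \ref{cor:main}]
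Take $\delta=n^{-2}$ and apply a union bound over the steps. Under (a) and (b), the parameter $N$ in Theorem \ref{thm:gap} is $\poly(n)$, which gives the first case of \eqref{eq:main}. The second case is Theorem \ref{thm:normal}. Under (a), the parameter $N$ in Theorem \ref{thm:area} is $\poly(n)$, which gives \eqref{eq:mainarea}. Optimality is Theorem \ref{thm:lower}.
\end{proof}

\appendix

\section{Zero-free neighborhoods for Lemma \ref{lem:collision}}

\begin{lemma}\label{lem:zerofree}
Let $G$ be a nonzero polynomial on $\C^k$ of degree at most $d$, where $d\ge1$. Let $x\in\R^k$ have independent centered Gaussian coordinates of variance $1/2$. With probability at least $1-\delta$, the polynomial $G$ has no complex zero within Euclidean distance $\delta/(14k^{3/2}d^3)$ of $x$.
\end{lemma}
\begin{proof}
First let $p$ be a scalar polynomial of degree at most $d$ in one variable. If $|p'(x_1)|>t|p(x_1)|/4$, then $x_1$ is within $4d/t$ of a root. This has probability at most $8d^2/(t\sqrt\pi)$.

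Next let $\mathbf p$ be a vector of such polynomials, and put $p=\xi^{\mathsf T}\mathbf p$ for an independent standard complex Gaussian vector $\xi$. For fixed $x_1$, the inequalities $|p'(x_1)|\ge\|\mathbf p'(x_1)\|/2$ and $|p(x_1)|\le2\|\mathbf p(x_1)\|$ both hold with probability at least $e^{-1/4}-e^{-4}>3/4$. Hence
\[
\Pr\big(\|\mathbf p'(x_1)\|>t\|\mathbf p(x_1)\|\big)\le\frac43\cdot\frac{8d^2}{t\sqrt\pi}\le\frac{7d^2}t .
\]

Let $\nabla^jG$ be the vector of all $k^j$ ordered partial derivatives of order $j$. Apply the last bound to $\nabla^jG$ for each $0\le j<d$ and each variable, conditioning on the other variables. With $t=7kd^3/\delta$, a union bound shows that with probability at least $1-\delta$,
\[
\|\nabla^jG(x)\|\le(t\sqrt k)^j|G(x)|\qquad\text{for all }j.
\]
Also $G(x)\ne0$ almost surely. For $v\in\C^k$ with $\|v\|\le1/(2t\sqrt k)$, Taylor's formula now gives
\[
|G(x+v)-G(x)|\le(e^{1/2}-1)|G(x)|<|G(x)|.\qedhere
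\]
\end{proof}

\end{document}
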